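# Direct Regular-to-Chaotic Tunneling Rates without a Fictitious Integrable System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions of regular-to-chaotic tunneling rates replace the regular island by an integrable approximation whose error is unknown. We remove this approximation for kicked systems with an analytic, weakly nonlinear island that ends at a kink of the potential or at an absorber. The island may be non-integrable. We prove that the tails of the low-lying regular states follow an exact complex invariant curve through the fixed point. This gives a classical formula for the rates, prefactor included, whose relative error tends to zero in the semiclassical limit, in measure with respect to the rotation angle. We apply it to the Hénon map and to the center of the standard-map island.

## 1 Introduction

A state localized in a regular island leaks into the surrounding phase space by dynamical tunneling [1]. Its rate $\gamma_m$ is expected to be exponentially small in $1/\hbar$ [2]. Bäcker, Ketzmerick, Löck, and Schilling made this quantitative by introducing a fictitious integrable system $U_{\rm reg}$, which imitates the mixed system $U_{\rm mix}$ on the island and continues beyond it [3,4]. Its eigenstates give

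$$\gamma_m\approx\|(U_{\rm mix}-U_{\rm reg})\psi^m_{\rm reg}\|^2 .\tag{1}$$

Reference [4] evaluates Eq. (1) in closed form for a harmonic island bordered by a kink. It leaves open how the error of the integrable approximation affects the rate.

Later work added resonance-assisted tunneling [5,6], complex paths [7], and integrable approximations containing one resonance chain [8,9]; see the review [10]. These predictions still use an integrable approximation and are tested numerically. Rigorous work provides quasimodes on stable orbits and KAM tori [11,12] and relates them to eigenfunctions [13], but the errors are much larger than the tunneling tails.

Here we prove an asymptotic formula for $\gamma_m$ that uses the non-integrable island itself. We know of no earlier result of this kind. The main difficulty is that the island generically contains infinitely many resonance chains, all of which are resolved as $\hbar\to0$. We show that, for a weakly nonlinear island and apart from rare parameters, their total contribution is negligible.

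Section 2 defines the systems. Section 3 states and proves the result, Sec. 4 gives examples, and Sec. 5 summarizes its scope.

## 2 Kicked systems

### 2.1 The island

Take the kinetic energy $p_x^2/2$ on the line and a potential $V(x)=(1-\cos\omega)x^2+O(x^3)$, with $0<\omega<\pi$. Put $q=x\sqrt{\sin\omega}$ and $W(q)=V(x)-(1-\cos\omega)x^2$. Let $\hat N=(\hat q^2+\hat p^2)/2\hbar-1/2$, with eigenstates $|n\rangle$. Mehler's identity

$$e^{-i\omega(\hat N+1/2)}=e^{-i\tan(\omega/2)\hat q^2/2\hbar}\,e^{-i\sin\omega\,\hat p^2/2\hbar}\,e^{-i\tan(\omega/2)\hat q^2/2\hbar}\tag{2}$$

shows that the quantum map is, up to a phase and conjugation by a function of $q$,

$$U=e^{-iW(\hat q)/\hbar}e^{-i\omega\hat N}.\tag{3}$$

The corresponding classical map $F$ is

$$q'=q\cos\omega+p\sin\omega,\qquad p'=-q\sin\omega+p\cos\omega-W'(q').\tag{4}$$

Let $\omega$ range over a compact interval $\mathcal J\subset(0,\pi)$. We assume that $W(q;\omega)=O(q^3)$ is real analytic near $[-a_0,a_0]\times\mathcal J$, with $|\partial_\omega W|\le q^2/16$ there. The last condition always holds for small $a_0$. Just outside $[-a_0,a_0]$ we cut $W$ off smoothly.

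Write $\lambda=e^{i\omega}$, and let $\nu(J)=\omega+\nu'(0)J+\dots$ be the formal Birkhoff frequency. For a fixed $\alpha>0$ define

$$\Omega=\{\omega\in\mathcal J:\ |\lambda^j-1|\ge\alpha j^{-2}\text{ for all }j\ge1,\ \ |\nu'(0)|\ge\alpha\}.\tag{5}$$

Unless the twist $\nu'(0)$ vanishes identically, these sets exhaust almost all of $\mathcal J$ as $\alpha\to0$.

### 2.2 Border, absorber, and tunneling rates

We end the island at $|q|=b$ and absorb at $|q|>a$, where $b\le a\le a_0$. Let $P$ project onto $|q|\le a$, and let $P^\perp=1-P$. The open map is

$$U^o=MU,\qquad M=Pe^{-i\Delta(\hat q)/\hbar}.\tag{6}$$

If $a>b$, the extra potential $\Delta$ is real and smooth on $b\le|q|\le a$ and zero elsewhere. It has kinks: $\Delta(\pm b)=0$ and $c_\pm:=\Delta'(\pm b)\ne0$. It is otherwise arbitrary, so it can generate a chaotic sea. If $a=b$, then $\Delta=0$ and the absorber is the border.

An eigenvalue $\Lambda$ of $U^o$ defines the rate $\gamma=-2\ln|\Lambda|$, as in Ref. [4]. For the prefactor we need the border to be connected to the absorber by the classical map with potential $W+\Delta$:

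> **(E)** For almost every $p$, the orbits starting at $(\pm b,p)$ reach $|q|>a$ without landing on the lines $|q|=b$ or $|q|=a$ on the way.

Let $\Omega_E$ be the set of $\omega\in\Omega$ for which (E) holds. In Sec. 4 we show that, for $a=b$, it has full measure in $\Omega$ for almost every small $b$.

## 3 Tunneling using the Siegel curve

Pöschel's theorem [14] implies the following. If a holomorphic map of $\mathbb C^2$ has a fixed point with multipliers $\lambda^{\pm1}$, and $\lambda$ is Diophantine, then an invariant holomorphic curve is tangent to the $\lambda$-eigendirection. On this *Siegel curve* the map is conjugate to $\tau\mapsto\lambda\tau$. No integrability is required.

By Eq. (4), the position on the curve, $Q(\tau)=\tau+Q_2\tau^2+\dots$, solves

$$Q(\lambda\tau)+Q(\tau/\lambda)-2\cos\omega\,Q(\tau)=-\sin\omega\,W'(Q(\tau)).\tag{7}$$

This determines real coefficients $Q_j$ recursively. The momentum is $[Q(\lambda\tau)-\cos\omega\,Q(\tau)]/\sin\omega$. For real $q=Q(\tau)$ define

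$$s(q)=\int_0^\tau\frac{\operatorname{Im}Q(\lambda t)}{\sin\omega}\,Q'(t)\,dt=\frac{q^2}{2}+O(q^3),\tag{8}$$

$$\varrho_m(q)=\frac{(2\tau^2/\hbar)^m}{m!\sqrt{\pi\hbar}\;Q'(\tau)}\,e^{-2s(q)/\hbar}.\tag{9}$$

With $p_\pm=|s'(\pm b)|$, the semiclassical rate is

$$\boxed{\;\gamma_m^{\rm sc}=\sum_\pm\frac{\hbar\,\varrho_m(\pm b)}{p_\pm}\,\frac{c_\pm^2}{c_\pm^2+4p_\pm^2}\;}\tag{10}$$

For $a=b$ the last fraction is replaced by $1$. Put $s_*=\min\{s(b),s(-b)\}$.

**Theorem.** *There is $b_0>0$, depending only on $W$, $\mathcal J$, and $\alpha$, such that the following holds for $0<b\le b_0$ and every fixed $m\ge0$. For $\omega\in\Omega$ outside a set of measure $O(\hbar^2)$, the map $U^o$ has a simple eigenvalue, specified in Lemma 2, with eigenvector $|m\rangle+O(\sqrt\hbar)$. Its rate $\gamma_m$ has these properties as $\hbar\to0$.*

*(i) $\gamma_m/\gamma_m^{\rm sc}\to1$ in measure on $\Omega_E$.*

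*(ii) Let $a=b$, and let $\hbar$ run through a square-summable sequence, such as $2\pi\hbar=1/N$. Then, for almost every $\omega\in\Omega$,*

$$\lim\hbar\ln\gamma_m=-2s_*,\qquad\limsup\gamma_m/\gamma_m^{\rm sc}\le2 .$$

The proof starts from a WKB state on the Siegel curve. We push its error outward through a chain of KAM tori, gaining a small factor at each one, until it is far below the tail at the border. We then justify the golden rule by averaging over $\omega$.

Constants are uniform on $\Omega$. We fix radii $R$, $r$, $b$ in this order, with $b\ll r\ll R\ll1$, and then take $\hbar$ small.

### 3.1 Complex invariant curves

Use the coordinates $z=(q-ip)/\sqrt2$ and $\zeta=(q+ip)/\sqrt2$, so that the real plane is $\zeta=\bar z$. We need KAM tori that extend into a fixed complex neighborhood, however small the real torus is. A related construction for flows is given in Ref. [15].

**Lemma 1.** *There are $I_*,R_1>0$ and a closed set $\mathcal K\subset[0,I_*]$, containing $0$, with $|[0,I]\setminus\mathcal K|\le CI^2$ for $I\le I_*$. Each $I\in\mathcal K$ labels an invariant curve $\zeta=\zeta_I(z)$ over $\sqrt I/2\le|z|\le R_1$. In a coordinate $\xi_I(z)=z+O(|z|^2)$, the map $F$ acts on it as multiplication by $e^{i\nu_I}$, where $|e^{ij\nu_I}-1|\ge\alpha j^{-6}/2$.*

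*For $I=0$ this is the Siegel curve. For $I>0$ the circle $|\xi_I|=\sqrt I$ is a real torus $\Gamma_I$. For $I<I'$ in $\mathcal K$,*

$$\Big|\zeta_{I'}-\zeta_I-\frac{I'-I}{z}\Big|+\big||\xi_{I'}|-|\xi_I|\big|\le C(I'-I).\tag{11}$$

*Proof.* Let $\mathcal B(\xi,\tilde\xi)=\sum_jB_j(\xi)\tilde\xi^j$ be a real formal Birkhoff transformation. It conjugates $F$ to $(e^{i\nu(J)}\xi,e^{-i\nu(J)}\tilde\xi)$, where $J=\xi\tilde\xi$. The series $B_0$ parametrizes the Siegel curve and converges.

For $j\ge1$ the conjugacy equation expresses $DF(B_0(\xi))B_j(\xi)-\lambda^{-j}B_j(\lambda\xi)$ through $B_0,\dots,B_{j-1}$. In a holomorphic frame of determinant one whose first vector is $B_0'$, the matrix $DF$ is triangular with diagonal $\lambda^{\pm1}$. The divisors are therefore $\lambda^{\pm1}-\lambda^{k-j}$. They are Diophantine except for at most two values of $k$, so each $B_j$ converges. By reality, the coefficient of each $\xi^j$ converges too.

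Thus $\mathcal B$, truncated modulo $J^K$, is an analytic chart on a fixed bidisc. In this chart $F$ equals its truncated normal form up to $O(J^K)$. From now on $\nu$ denotes the truncated frequency. Put $\xi=\sqrt Je^{i\theta}$. On $|J-I|<I/2$ and $|\operatorname{Im}\theta|<\ln(R_0/\sqrt I)$, with a constant $R_0$, the map is

$$(\theta,J)\mapsto(\theta+\nu(J),J)+O(I^{K-1}).$$

Let $\mathcal K$ consist of the $I$ for which $\nu_I=\nu(I)$ obeys the stated Diophantine bound. On $[0,I]$ this bound can fail only for $j\ge cI^{-1/3}$. By the twist condition, the excluded measure is at most $C\sum_{j\ge cI^{-1/3}}(jI+1)j^{-7}\le CI^2$.

We use the a posteriori KAM theorem of Ref. [16], Sec. 2.3. It concerns an analytic exact symplectic map with an approximately invariant circle of Diophantine frequency and non-zero mean twist. If the invariance error $\delta$ on a complex strip satisfies $C_1\delta<1$, then a true invariant circle with that frequency lies within $C_2\delta$ on a narrower strip. For a fixed loss of width, $C_1$ and $C_2$ are polynomially bounded in the width, the norms of the data, the inverse twist, and the inverse distance to the boundary of the domain.

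Here these quantities are bounded by powers of $1/I$ whose exponents do not depend on $K$. For large $K$ we obtain invariant circles $(\theta,I)+k_I(\theta)$, with $k_I=O(I^{K-C})$, after a bounded loss of width.

For $|I'-I|\le cI$, the circle $(\theta,I')+k_I(\theta)$ has invariance error $O(I^{K-C}|I'-I|)$ at frequency $\nu_{I'}$. Apply the theorem again. A twist map has only one such circle with a given irrational frequency, so $k_{I'}-k_I=O(I^{K-C'}|I'-I|)$ up to a real shift of $\theta$. For $|I'-I|>cI$ the bound on $k_I$ itself suffices.

It remains to check Eq. (11) for the level curves $J=I$. On $|z|\ge\sqrt I/2$ they are graphs, with $\partial_I\zeta=1/\partial_\zeta J=1/z+O(1)$ and $\partial_I\xi=O(|z|)\,\partial_I\zeta=O(1)$. Integration in $I$ completes the proof. ∎

Let $S_I'=\zeta_I$. Normalize $S_0(0)=0$, and $\operatorname{Re}S_I=|z|^2/2$ on $\Gamma_I$, which is possible because $\zeta_I=\bar z$ there. Define $\Phi_0=\operatorname{Re}S_0$, and for $I>0$

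$$\Phi_I=|z|^2/2\ \text{ inside }\Gamma_I,\qquad\Phi_I=\operatorname{Re}S_I\ \text{ outside }\Gamma_I .$$

This weight is $C^{1,1}$ and subharmonic. Similar weights occur for planar orthogonal polynomials [17]. It satisfies

$$\Big|\Phi_{I'}-\Phi_I-\int_I^{I'}\ln_+\frac{|z|}{\sqrt t}\,dt\Big|\le C(I'-I).\tag{12}$$

Indeed, for $|z|\le2\sqrt{I'}$ the gradients of the two weights differ by $O((I'-I)/\sqrt{I'})$, and the integral is $O(I'-I)$. For larger $|z|$ one integrates Eq. (11) along a ray. Comparing radial derivatives also gives $\Phi_I\ge\Phi_0$ for $|z|\le21R$.

For $I>0$ put $w=\xi_I/\sqrt I$ and $d=|z|^2/2-\operatorname{Re}S_I$. Since $\zeta_I=I/z+O(|z|^2)$, for small $I$ we have

$$d\ge cI(|w|-1)^2,\qquad d/I=\tfrac12(|w|^2-1)-\ln|w|+O(\sqrt I)\quad\text{for }|w|\le2.\tag{13}$$

Also $\nabla^2\operatorname{Re}S_I\le3/2$ for $|w|\ge e^{-1/10}$.

### 3.2 Isolation of the regular state

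We now exclude near-degeneracies by spectral averaging, as in localization theory [18].

Let $n_0=8m+12$. In the variable $q/\sqrt\hbar$ the kick has an expansion in $\sqrt\hbar$ with polynomial coefficients. Finite-order perturbation theory gives, for $n<n_0$, orthonormal finite combinations of oscillator states $\phi_n=|n\rangle+O(\sqrt\hbar)$ and phases $\Lambda_n=\lambda^{-n}(1+O(\sqrt\hbar))$ with

$$U\phi_n=\Lambda_n\phi_n+O(\hbar^{20}).$$

Only finitely many divisors occur. Covering $\Omega$ by finitely many intervals, we may assume that these objects are holomorphic in a fixed neighborhood of $\mathcal J$. The $\phi_n$ are exponentially small on $|q|\ge b$. They are therefore left and right eigenvectors of $U^o$ to the same accuracy.

Let $\Pi$ be the projector onto their span, continued holomorphically in $\omega$. Set

$$\mathcal V=\Lambda_m^{-1}e^{-i\Delta/\hbar}U(1-\Pi),\quad\mathcal U=P\mathcal V,\quad\mathcal R=(1-\mathcal U)^{-1},\quad\mathcal S=P^\perp\mathcal V\mathcal R.\tag{14}$$

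At the complex angle $\omega-i\eta$, with $0<\eta\le\eta_0$ and $\eta_0$ small and fixed, we claim

$$\|v\|^2-\|\mathcal Vv\|^2\ge\max\big\{2\eta\|v\|^2,\ \tfrac14\langle v,(1-e^{-\eta\hat N})v\rangle\big\}.\tag{15}$$

To see this, note that $\operatorname{Im}W\le\eta q^2/10$. Equation (2) at the angle $-i\eta/2$ then gives $\|e^{-iW/\hbar}e^{-\eta\hat N/2}\|\le e^{\eta/4}$. Moreover $|\Lambda_m^{-1}|\le e^{(m+1/2)\eta}$, and $\Pi$ differs by $O(\eta\sqrt\hbar)$ from its value $\Pi_\omega$ at real $\omega$.

With $v'=(1-\Pi_\omega)v$, the left side of Eq. (15) is thus at least $B-(2m+3)\eta\|v\|^2$, where

$$B=\|\Pi_\omega v\|^2+\langle v',(1-e^{-\eta\hat N})v'\rangle .$$

The vector $v'$ has relative weight $O(\hbar)$ on $\hat N<n_0$, so $B\ge(4m+6)\eta\|v\|^2$. Also $B\ge\frac12\langle v,(1-e^{-\eta\hat N})v\rangle$. This proves Eq. (15).

Hence $\mathcal R$ is holomorphic in a rectangle below a neighborhood of $\mathcal J$, with $\|\mathcal R\|\le1/\eta$. If $\omega_c$ is the center of the rectangle, every non-negative harmonic function $H$ on it satisfies

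$$\int_{\mathcal J}H(\omega-i\eta)\,d\omega\le CH(\omega_c),\qquad0<\eta\le\eta_0/4.\tag{16}$$

**Lemma 2.** *Outside a set of real $\omega$ of measure $O(\hbar^2)$, one has $\|\mathcal R\|\le3\hbar^{-6}$. For these $\omega$, the map $U^o$ has exactly one eigenvalue $\Lambda$ within $\hbar^7$ of $\Lambda_m$. It is simple, equals $\Lambda_m+O(\hbar^{20})$, and has eigenvector $|m\rangle+O(\sqrt\hbar)$. For any $e'=|m\rangle+o(1)$ and any $f$, the equation*

$$(\Lambda-U^o)v+\mu e'=f\tag{17}$$

*has a solution with $\|v\|+|\mu|\le C\hbar^{-6}\|f\|$. It is unique up to adding an eigenvector to $v$.*

*Proof.* Let $\mathcal R_P$ be the restriction of $\mathcal R$ to $L^2(-a,a)$, so that $\mathcal R=1+\mathcal R_P\,\mathcal U$. For $\eta\le\hbar$, the kernel of $\mathcal UP$ has derivatives $O(\hbar^{-3/2})$ in $\omega$ and in its second argument.

Let $E$ project onto step functions with $\lceil\hbar^{-2}\rceil$ equal steps. Then $\|\mathcal UP(1-E)\|\le1/2$. The identity $\mathcal R_P=1+\mathcal U\mathcal R_P$ gives $\|\mathcal R_P\|\le2+2\|E\mathcal R_P\|_{\rm HS}$.

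By Eq. (15), $\eta\|\mathcal R_P^*f\|^2\le\operatorname{Re}\langle f,\mathcal R_Pf\rangle$. Sum over an orthonormal basis of step functions and apply Eq. (16):

$$\int_{\mathcal J}\|\mathcal R_P(\omega-i\eta)\|^2d\omega\le C\hbar^{-2}/\eta .$$

For $\eta=\hbar^8$, the norm thus exceeds $\hbar^{-6}$ only on a set of measure $O(\hbar^2)$. Returning to the real axis changes $\mathcal UP$ by $O(\hbar^{13/2})$, which proves the bound on $\mathcal R$.

Now decompose the space into $\mathbb C\phi_m$ and $\phi_m^\perp$. The off-diagonal blocks of $U^o$ are $O(\hbar^{20})$. The block on $\phi_m^\perp$ has resolvent $O(\hbar^{-6})$ within distance $\hbar^7$ of $\Lambda_m$. The remaining statements follow from the scalar Schur complement and Rouché's theorem. ∎

Until Sec. 3.7, $\omega\in\Omega$ lies outside this exceptional set.

### 3.3 Time evolution of tunneling tails

We use the Bargmann representation, with norm $\|f\|^2=\int|f|^2e^{-|z|^2/\hbar}d^2z/\pi\hbar$. There $|m\rangle=C_mz^m$, where $C_m=(\hbar^mm!)^{-1/2}$. The kernel of $U$ is

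$$e^{z\zeta/\lambda\hbar}\int e^{-[(q-q_0)^2+iW(q)]/\hbar}\frac{dq}{\sqrt{\pi\hbar}}=A(z,\zeta)\,e^{G(z,\zeta)/\hbar},\qquad q_0=\frac{z+\zeta/\lambda}{\sqrt2}.\tag{18}$$

The second form follows by steepest descent on a fixed small bidisc. Both $A$ and $G$ are holomorphic, with

$$G=z\zeta/\lambda+\dots,\qquad F(G_\zeta,\zeta)=(z,G_z),\qquad A=(\lambda G_{z\zeta})^{1/2}+O(\hbar).$$

Let $\mathbb D=\{|z|\le20R\}$, and let $\mathsf T$ be the integral operator of $U$ with the integration restricted to $\mathbb D$. For $f$ holomorphic on a centered disc, $\hat f$ denotes the Bargmann projection of its extension by zero.

We use two standard locality facts [19,20]. First, $\hat f$ reproduces $f$ on smaller discs up to exponentially small errors. Second, for fixed small $t$, the operator $U$ and the Bargmann projector couple $|z|<t$ to $|z|>2t$ with norm $O(e^{-c(t)/\hbar})$. We choose $b_0$ so that all such errors, at radii comparable to $R$ or $r$, are $O(e^{-2b^2/\hbar})$.

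The next lemma uses Sjöstrand's method of good contours [19]. Let $I\in\mathcal K$ with $I\le b^2/100$, and let $\epsilon>0$ be a small constant.

**Lemma 3.** *Let $|z|\le3R$, and let $\Phi$ be one of the following weights:*

*(a) $|z|^2/2$;*

*(b) $\Phi_I$;*

*(c) $\operatorname{Re}S_I$ on the collar $e^{-1/10}\le|w|\le1$ and $|z|^2/2$ elsewhere. In this case assume $e^{-\epsilon}\le|w(z)|\le1$.*

*Put $(x_c,\zeta_c)=F^{-1}(z,2\partial_z\Phi(z))$. For holomorphic $f$, up to an error $O(e^{-40R^2/\hbar})\sup_{\mathbb D}|f|e^{-|x|^2/2\hbar}$, the value $\mathsf Tf(z)$ is the integral of $f(x)$ against a kernel bounded by*

$$C\hbar^{-1}\exp\big([\Phi(z)-\Phi(x)-c|x-x_c|^2]/\hbar\big).\tag{19}$$

*Proof.* The set $\zeta=2\partial_z\Phi$ consists of real points and of parts of the curve $\zeta_I$. Their invariance gives $\zeta_c=2\partial_z\Phi(x_c)$.

Write $\mathsf Tf$ as an integral of $Ae^{(G-x\zeta)/\hbar}f(x)\,dx\wedge d\zeta$ over $\zeta=\bar x$. Shift the contour to $\zeta=\bar x+\beta$, where $\beta=\zeta_c-\bar x_c$ and $|\beta|\le4R$. On $|x|=20R$ the exponent, including the weight $|x|^2/2$, is at most $-48R^2+O(R^3)$. This bounds the Stokes term.

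On the new contour consider $h(x)=\operatorname{Re}[G(z,\zeta)-x\zeta]+\Phi(x)$. It is stationary at $x_c$. In cases (a) and (b) its Hessian is at most $-2+3/2+O(R)$. As a function of $z$, the critical value has the same differential as $\Phi$. It therefore equals $\Phi(z)$, as one checks at the origin and, by continuity, across $\Gamma_I$. This proves Eq. (19) in these cases.

In case (c) the same argument covers $|x-x_c|\le\sqrt I/20$. Elsewhere use $\Phi\le|x|^2/2$. With this larger weight $h$ is uniformly concave, and at $x_c$ it has value $\Phi(z)+O(\epsilon^2I)$ and gradient $O(\epsilon\sqrt I)$. For small $\epsilon$ the bound follows. ∎

Set

$$\ell=\lceil\ln^2\hbar\rceil,\qquad L=\ell^2,\qquad L_0=\lceil\hbar^{-1/100}\rceil,$$

and assume $n:=I/\hbar\ge L_0$. For $|j|\le L+1$, the factor $\max(|w|,e^{-1/10})^j$ changes by at most $e^{C|x-x_c|/\sqrt\hbar}$ between $x_c$ and $x$. It is invariant along the curve. Such factors can therefore be carried along with the weights (b) and (c).

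Define the WKB function

$$\mathcal E=(\xi_I')^{1/2}\,w^{-\vartheta}e^{S_I/\hbar},$$

where $\vartheta\in[0,1)$ makes it single-valued. To continue it through the center, take a smooth cutoff $\chi$ that equals $1$ for $|w|\ge e^{-1/5}$ and vanishes inside $|w|=e^{-3/10}$. On the transition zone $d\ge0.034I$, by Eq. (13).

Hörmander's theorem ([21], Theorem 4.4.2) solves the $\bar\partial$ equation on a disc in $L^2$ with any subharmonic weight, with a constant depending only on the disc. Apply it with the weight $2\Phi_I/\hbar$, and then use the mean value inequality on discs of radius $\hbar$. For each Laurent series $c(w)$ this gives a holomorphic function, linear in $c$,

$$[c]=\chi\mathcal Ec-r_c,\qquad|r_c|\le e^{-n/30}e^{\Phi_I/\hbar}\sup_{\operatorname{supp}\nabla\chi}|c|.\tag{20}$$

On the collar of case (c) we have $d\le0.01I$, so there too $r_c$ is exponentially small in $n$ relative to $\mathcal E$.

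For $|j|\le L$, $|w|\ge e^{-\epsilon}$, and $|z|\le3R$, we obtain

$$\mathsf T[w^j]=\mathcal Ew^j\big(t_j+O(L/\sqrt n)\big),\qquad t_j=t_0e^{-ij\nu_I},\quad|t_0|=1.\tag{21}$$

Indeed, Eq. (19) localizes the integral at $x_c$, where the complex phase $G-x\zeta+S_I(x)$ is stationary. Its value there is $S_I(z)$ plus an imaginary constant. Cubic terms have coefficients $O(I^{-1/2})$ and contribute $O(n^{-1/2})$. The variation of the amplitude contributes $O(L/\sqrt n)$. The Gaussian integral gives

$$A\,(1-S_I''G_{\zeta\zeta})^{-1/2}=(\lambda\,dx_c/dz)^{1/2}+O(\hbar).$$

Together with $\xi_I(x_c)=e^{-i\nu_I}\xi_I(z)$, this is Eq. (21).

For $I=0$ no cutoff is needed. With $\mathcal E_0=(\xi_0')^{1/2}e^{S_0/\hbar}$, the same calculation gives, on $|\xi_0|=R$ and for $0\le j\le L_0$,

$$\mathsf T(\mathcal E_0\xi_0^j)=\mathcal E_0\xi_0^j\big(\lambda^{-j}+O(L_0\sqrt\hbar)\big).\tag{22}$$

Put $e_m=C_m\mathcal E_0\xi_0^m$. Then $\hat e_m=|m\rangle+O(\sqrt\hbar)$.

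### 3.4 Crossing one torus

The next step treats a block of non-resonant modes as a barrier, in the spirit of Ref. [22].

Let $D_I$ be the region enclosed by $|\xi_I|=R-C_0I$. By Eq. (11), these regions decrease with $I$ if $C_0$ is large. On the boundary $|w|=\rho:=(R-C_0I)/\sqrt I$. Let $\langle w\rangle$ equal $|w|$ outside $\Gamma_I$ and $1$ inside, and define

$$\|f\|_k=\sup_{D_I}|f|\,e^{-\Phi_I/\hbar}\langle w\rangle^{-k}.$$

For $k\le L$, Eq. (13) gives $e^{\Phi_I/\hbar}\langle w\rangle^k\le Ce^{|z|^2/2\hbar}$.

**Lemma 4.** *Let $0\le k<k'\le L$, and suppose $|\Lambda-t_j|\ge L^{-7}$ for $k-\ell\le j\le k'$. Every holomorphic $f$ with $\|f\|_k\le1$ can be written on $D_I$ as*

$$f=(\Lambda-\mathsf T)u+\mu e_m+f',\tag{23}$$

*where $|u|\le C^Le^{\Phi_I/\hbar}\langle w\rangle^k$ on $\mathbb D$, $|\mu|\le\hbar^{-C}$, and $\|f'\|_{k'}\le\hbar^{-C}\rho^{k-k'}$.*

*Proof.* Call a function *negligible* where it is $O(e^{-cn})e^{|z|^2/2\hbar}$. The functions $[c]$ used below are negligible at any fixed multiple of $\sqrt I$ inside $\Gamma_I$. By Lemma 3(a), so are their images under $\mathsf T$, since $F$ preserves the interior of $\Gamma_I$.

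*Step 1: solve inside the torus.* Solve Eq. (17) with $e'=\hat e_m$ and right side $\hat f$, formed on $|z|<R/2$. Then $\|v\|+|\mu|\le\hbar^{-C}$. The vector $(U-U^o)v$ is supported in $|q|\ge b$. Since $I\le b^2/100$, it is negligible on $|z|\le2\sqrt I$. On that disc, therefore, $f=(\Lambda-\mathsf T)v+\mu e_m$ up to negligible terms.

*Step 2: discard the outer part of $v$.* Expand $v/\mathcal E=\sum v_jw^j$. This function and its derivative are $O(\hbar^{-C})$ on $\Gamma_I$, so $\sum|v_j|\le\hbar^{-C}$. Put

$$v_>=\Big[\sum_{j>k}v_jw^j\Big],\qquad v_<=v-v_>,\qquad\tilde f=f-\mu e_m-(\Lambda-\mathsf T)v_< .$$

On $\mathbb D$ we have $|v_<|\le\hbar^{-C}e^{\Phi_I/\hbar}\langle w\rangle^k$. Lemma 3(b) and $\Phi_0\le\Phi_I$ then give $\|\tilde f\|_k\le\hbar^{-C}$.

Inside $\Gamma_I$, Step 1 gives $\tilde f=(\Lambda-\mathsf T)v_>$ up to negligible terms. The function $v_>$ is bounded by $\hbar^{-C}|\mathcal E||w|^k$ on the collar and is negligible further inside. Outside $\Gamma_I$ it is bounded by $\hbar^{-C}e^{|z|^2/2\hbar}$. Lemma 3(c) therefore applies. Altogether,

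$$|\tilde f|\le\hbar^{-C}|\mathcal E||w|^k\quad\text{on }\mathcal A=\{e^{-\epsilon}\le|w|\le\rho\},$$

and $\tilde f$ is negligible inside $|w|=e^{-\epsilon/2}$.

*Step 3: remove the non-resonant modes.* Give Laurent series the norm $\sup_{\mathcal A}|w^{-k}c|$. By Cauchy's estimate, no single term exceeds the norm of the sum. Let $\pi$ keep the exponents $k-\ell\le j\le k'$.

On the range of $\pi$, Eq. (21) shows that $c\mapsto\pi\,\mathcal E^{-1}(\Lambda-\mathsf T)[c]$ differs from $\operatorname{diag}(\Lambda-t_j)$ by $O(L^3/\sqrt n)$. The diagonal operator has inverse $O(L^8)$. A Neumann series thus gives $c$ of norm at most $\hbar^{-C}$ with

$$\tilde f-(\Lambda-\mathsf T)[c]=\mathcal E\,(h_-+h_+)\quad\text{on }\mathcal A .$$

Here $h_-$ contains only exponents below $k-\ell$, and $h_+$ only exponents above $k'$. Cauchy's estimate on $|w|=e^{-\epsilon}$, followed by the Schwarz lemma, gives

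$$|h_-|\le\hbar^{-C}e^{-\epsilon\ell/2}|w|^k\ \ (|w|\ge e^{-\epsilon/2}),\qquad|h_+|\le\hbar^{-C}\rho^{k-k'}|w|^{k'}\ \ (|w|\le\rho).$$

Take $u=v_<+[c]$ and $f'=[h_+]$, which obey the stated bounds. Equation (23) now holds up to a remainder. For $|w|\ge e^{-\epsilon/2}$ the remainder is $\mathcal Eh_-+r_{h_+}$, and further inside it is negligible. Since $\ell\ge\ln^2\hbar$, its norm $\|\cdot\|_k$ is below $1/2$. Repeating the construction on the remainder and summing proves the lemma. ∎

By the Diophantine bound on $\nu_I$, at most one $j_*\in[-\ell,L]$ has $|\Lambda-t_{j_*}|<L^{-7}$. If there is none, apply Lemma 4 from $0$ to $L$. Otherwise apply it from $0$ to $j_*-1$ and then from $j_*+\ell+1$ to $L$, omitting empty ranges. The skipped modes cost at most $\rho^{\ell+2}\le e^L$.

Hence every $f$ with $|f|\le e^{\Phi_I/\hbar}$ on $D_I$ has a decomposition (23) with

$$|u|\le C^Le^{\Phi_I/\hbar},\qquad|\mu|\le C^L,\qquad|f'|\le\big[C\max(|z|,\sqrt I)\big]^Le^{\Phi_I/\hbar}.\tag{24}$$

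For small $\hbar$, this $C$ does not depend on $r$, $b$, $a$, $\Delta$, or $m$.

### 3.5 The tunneling tail

We start on the Siegel curve. For $0\le j\le L_0$ with $j\ne m$, we have $|\Lambda-\lambda^{-j}|\ge\alpha L_0^{-2}/2$. By Eq. (22), the argument of Step 3 gives a polynomial $c=\xi_0^m+O(L_0^6\sqrt\hbar)$ on $D_0$, of degree at most $L_0$, such that $u_0=C_m\mathcal E_0c$ obeys

$$(\Lambda-\mathsf T)u_0=\mu_0e_m+f_1,\qquad|\mu_0|\le C,\qquad|f_1|\le(C|z|)^{L_0}e^{\Phi_0/\hbar}.$$

Let $I_1$ be the smallest point of $\mathcal K$ with $I_1\ge\hbar L_0$. Let $I_{i+1}$ be the smallest with $I_{i+1}\ge I_i+\hbar L$. At $I_i$ apply Eq. (24) to $f_i$, obtaining $u_i$, $\mu_i$, and $f_{i+1}=f_i'$.

For $t\ge I$ we have $\ln\max(|z|,\sqrt I)\le\ln_+(|z|/\sqrt t)+\ln\sqrt t$. Integrate this over $[I_i,I_i+\hbar L]$ and use Eq. (12). Passing from $\Phi_{I_i}$ to $\Phi_{I_{i+1}}$ then gains the action

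$$\int_{I_i}^{I_i+\hbar L}\ln\frac1{\sqrt t}\,dt-C(I_{i+1}-I_i).$$

The same holds for the initial step from $0$ to $I_1$. The omitted intervals lie outside $\mathcal K$. By Lemma 1, the integral of $\ln(1/t)$ over those below $I$ is $O(I^2\ln(1/I))$. Thus, with a constant $r_1>0$ independent of $r$ and $b$,

$$|f_i|\le e^{(\Phi_{I_i}-\sigma_i)/\hbar},\qquad|u_i|\le C^Le^{(\Phi_{I_i}-\sigma_i)/\hbar},\qquad\sigma_i=\int_0^{I_i}\ln\frac{r_1}{\sqrt t}\,dt.\tag{25}$$

Stop at the first $I_i\ge b^2/200$. For small $b_0$ it is below $b^2/100$, and $\sigma_i\ge2b^2$.

We can now compare the corrections with the direct tail. For $|z|\le r$, Eq. (12) gives

$$\Phi_{I_i}-\Phi_0-\sigma_i\le I_i\,[\,C+\ln(r/r_1)\,]\le-2I_i,\tag{26}$$

if $r$ is small enough. The logarithms of $t$ have cancelled: reaching a torus costs more than is gained by starting the tail from it. This is why Lemma 1 had to provide a fixed complex neighborhood. It follows that $\sum_{i\ge1}|u_i|\le e^{-L_0}e^{\Phi_0/\hbar}$ on $|z|\le r$.

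Put $u=u_0-\sum_{i\ge1}u_i$. Then $u=C_m\mathcal E_0(\xi_0^m+O(\hbar^{1/4}))$ on $|z|\le r$, and $|u|\le e^{|z|^2/4\hbar}$ on the rest of $\mathbb D$. The decompositions telescope, leaving only the last $f_i$. By locality,

$$(\Lambda-U)\hat u=\mu\hat e_m+O(e^{-b^2/\hbar})\quad\text{in }L^2.\tag{27}$$

The kernel of the transformation back to position space is $(\pi\hbar)^{-1/4}e^{(\sqrt2q\zeta-\zeta^2/2-q^2/2)/\hbar}$. The contour shift and Gaussian integral used for Eq. (22) apply again, with Hessian at most $-1+O(r)$. The stationary point is the point of the Siegel curve above $q$, and $\xi_0=\sqrt2\,\tau$. For complex $|q|\le r/100$ we obtain

$$\hat u(q)=\frac{C_m\,[(\sqrt2\tau)^m+O(\hbar^{1/4})]}{(\pi\hbar)^{1/4}\sqrt{Q'(\tau)}}\exp\Big(\frac i\hbar\int_0^qp\,dq\Big).\tag{28}$$

So $|\hat u|^2\sim\varrho_m$ for real $q\ne0$ in this range. The norm of $\hat u$ on $|q|>r/100$ is $O(e^{-b^2/\hbar})$.

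### 3.6 The exponent

The border scatters the wave

$$g=\Lambda(1-M)\hat u .$$

By Eq. (28), its norm is dominated by layers of width $\hbar$ at $\pm b$. For $a>b$ use

$$2\int_0^\infty(1-\cos cx)\,e^{-2px}dx=\frac1p\,\frac{c^2}{c^2+4p^2}.$$

We find $\|g\|^2\sim\gamma_m^{\rm sc}$ if $a>b$, and $2\|g\|^2\sim\gamma_m^{\rm sc}$ if $a=b$. The error in Eq. (27) is exponentially smaller than $\|g\|$, because $s_*=b^2/2+O(b^3)$.

Equation (27) now reads $(\Lambda-U^o)\hat u=g+\mu M\hat e_m+O(e^{-b^2/\hbar})$. Put $v=\Lambda_m^{-1}\mathcal Rg$. Since $g$ is supported in $|q|\ge b$ and $\Pi\,\mathcal U=O(\hbar^{20})$, we have $\Pi v=O(\hbar^{14}\|g\|)$. Hence $(\Lambda-U^o)v=g+O(\hbar^{14}\|g\|)$. Lemma 2, with $e'=M\hat e_m$, yields

$$\hat u-v=\psi+O(\hbar^8\|g\|),\qquad\mu=O(\hbar^8\|g\|),\qquad U^o\psi=\Lambda\psi .$$

To normalize $\psi$, write $\psi=t(|m\rangle+O(\sqrt\hbar))$. The coefficient of $\xi_0^m$ in $u/\mathcal E_0$ is $C_m(1+o(1))$. Cauchy's formula on $|\xi_0|=\sqrt\hbar$, where $\mathcal E_0=1+O(\sqrt\hbar)$, shows that it is also $tC_m(1+o(1))$ up to an exponentially small term. Thus $t\to1$.

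Conservation of probability gives $(1-|\Lambda|^2)\|\psi\|^2=\|P^\perp U\psi\|^2$. Therefore

$$\sqrt{\gamma_m}=(1+o(1))\,\|\Lambda P^\perp\hat u-\mathcal Sg\|+O(\hbar^8\|g\|).\tag{29}$$

We also have, for any source $f$ and $v=\mathcal Rf$, the identity

$$\|\mathcal Sf\|^2+\big(\|v\|^2-\|\mathcal Vv\|^2\big)=2\operatorname{Re}\langle f,\mathcal Rf\rangle-\|f\|^2=:H_f.\tag{30}$$

*Proof of (ii).* By the Borel–Cantelli lemma, almost every $\omega$ eventually avoids the exceptional sets of Lemma 2. For $a=b$ we have $\Lambda P^\perp\hat u=g$ and $H_g=\|g\|^2$. Equations (29) and (30) give $\gamma_m\le(4+o(1))\|g\|^2$, which is the upper bound.

For the lower bound, assume without loss of generality that $s_*=s(b)$. Suppose $\gamma_m\le e^{-2(s_*+\delta)/\hbar}$ along a subsequence, with $\delta>0$. Since $\psi$ has compact support, $\varphi=e^{-i\omega\hat N}\psi$ is entire and is $O(e^{C/\hbar})$ on $|q-b|\le1$. On the real axis $|\varphi|=|U\psi|$. Hence the primitive $\int_b^q\varphi$ is $O(e^{-(s_*+\delta)/\hbar})$ on $[b,b+1]$.

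The harmonic measure of this slit tends to $1$ as $q\to b$. The two-constants theorem and Cauchy's estimate therefore give $\varphi=O(e^{-(s_*+\delta/2)/\hbar})$ on a fixed neighborhood of $b$. But $U\psi=\Lambda\hat u+O(\hbar^{-C}e^{-s_*/\hbar})$ in $L^2$, and $s(q)<s_*$ just below $b$. This contradicts Eq. (28). ∎

### 3.7 The golden rule

For a pair $X=(X_+,X_-)$ in $L^2(0,\infty)$, define the edge source $\iota X$ by

$$\iota X(\pm(b+\hbar x))=\hbar^{-1/2}X_\pm(x),\qquad\iota X=0\ \text{ on }[-b,b].$$

We first show that, for fixed $X$ and $X'$,

$$\|\mathcal S\iota X\|\to\|X\|,\qquad\langle\iota X',\mathcal S\iota X\rangle\to0\qquad\text{in measure on }\Omega_E.\tag{31}$$

*A damped problem.* Fix $\omega\in\Omega_E$ and $y>0$. Put $f=\iota X$ and work at the complex angle $\omega_y=\omega-i\hbar y$. The semiclassical measure [23] of $f$ has mass $\|X\|^2$. It lives on the lines $q=\pm b$ and is absolutely continuous in $p$.

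By (E), its successive images give no weight to the lines where $M$ is singular. Egorov's theorem therefore transports it along the classical orbits. Each step multiplies it by a damping factor that tends to $1$ pointwise as $y\to0$.

The measures of the outgoing waves $P^\perp\mathcal V\mathcal U^tf$, $t=0,1,\dots$, are mutually singular. Otherwise, by invertibility of the map, an orbit would have returned to $|q|=b$. They are also singular to the measure of any edge source. These waves are thus asymptotically orthogonal to each other and to $\iota X'$. Likewise $\langle f,\mathcal U^tf\rangle\to0$ for $t\ge1$.

We must control the remainder $f_T=\mathcal U^Tf$ of the series for $\mathcal Rf$. By (E), $\limsup_{\hbar\to0}\|f_T\|\to0$ as $T\to\infty$. Let $E_0$ project onto $\hbar\hat N\le b^2/8$. The corresponding disc lies inside a KAM torus contained in $|q|<b$, where the kick is smooth. Propagation of wave front sets gives $E_0f=O(\hbar^\infty)$ and $E_0f_T=O(\hbar^\infty)$.

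For $v=\mathcal Rf_T$, Eqs. (15) and (30) then yield

$$\|\mathcal Sf_T\|^2+c_y\|(1-E_0)v\|^2\le2\|f_T\|\,\|(1-E_0)v\|+o(1).$$

So $\mathcal Sf_T$ and $\langle f,\mathcal Rf_T\rangle$ are bounded by $C_y\|f_T\|+o(1)$. Letting $\hbar\to0$ and then $T\to\infty$, we find at $\omega_y$

$$H_f\to\|X\|^2,\qquad\langle\iota X',\mathcal Sf\rangle\to0,\qquad\liminf\|\mathcal Sf\|^2\ge\|X\|^2-\delta_\omega(y),\tag{32}$$

where $\delta_\omega(y)\to0$ as $y\to0$.

*Return to real angles.* The vector $Y=\mathcal Sf$ is holomorphic below the real axis, and $H_f$ is a harmonic majorant of $\|Y\|^2$. Hence $\|Y-Y(\omega_y)\|^2$ has the harmonic majorant

$$H_f-2\operatorname{Re}\langle Y(\omega_y),Y\rangle+\|Y(\omega_y)\|^2 .$$

By Eq. (32), its value at $\omega_y$ is at most $\delta_\omega(y)+o(1)$. Seen from $\omega_y$, harmonic measure has density at least $c/\hbar y$ on the window $|\omega'-\omega|\le\hbar y$. Also, $Y$ tends to its real-axis value wherever $1-\mathcal U$ is invertible. By Fatou's lemma, the mean of $\|Y-Y(\omega_y)\|^2$ over the window is at most $C\delta_\omega(y)+o(1)$.

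Let $\mathcal N_\hbar$ be the set of non-exceptional angles at which Eq. (31) fails by more than a fixed tolerance. The fraction of the window occupied by $\mathcal N_\hbar$ tends to zero as $\hbar\to0$ and then $y\to0$. Its integral over $\omega\in\Omega_E$ is $|\mathcal N_\hbar\cap\Omega_E|+o(1)$, because window averages of the indicator of $\Omega_E$ converge in $L^1$. This proves Eq. (31).

*The actual source.* The profile of $g$ depends on $\omega$ and $\hbar$, so we need uniformity. Let $\mathcal X$ be the space of profiles with $(1+x^2)X$ and $\partial_x^2X$ in $L^2$. Its embedding into $L^2$ is Hilbert–Schmidt.

Equations (16) and (30) give $\int\|\mathcal Sf\|^2d\omega\le C\|f\|^2$. For an orthonormal basis $X_j$ of $\mathcal X$, therefore,

$$\int\sum_{j>j_0}\|\mathcal S\iota X_j\|^2d\omega\to0\qquad(j_0\to\infty),$$

uniformly in $\hbar$. By polarization on the first $j_0$ basis vectors, the supremum of the errors in Eq. (31) over any bounded subset of $\mathcal X$ tends to zero in measure.

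Cut $g$ off smoothly at a small fixed distance from $\pm b$. The discarded part is exponentially smaller than $\|g\|$ and is harmless by Lemma 2. By Eq. (28) and Cauchy's estimates, the remaining profile of $g/\|g\|$ is bounded in $\mathcal X$. Hence, in measure on $\Omega_E$,

$$\|\mathcal Sg\|/\|g\|\to1,\qquad\langle g,\mathcal Sg\rangle/\|g\|^2\to0 .$$

For $a>b$, the term $P^\perp\hat u$ in Eq. (29) is exponentially smaller than $\|g\|$, so $\gamma_m\sim\|g\|^2$. For $a=b$ we get $\gamma_m\sim\|g-\mathcal Sg\|^2\sim2\|g\|^2$. This proves (i). ∎

Three consequences deserve mention.

First, for a kink the result is Eq. (1), with $U_{\rm reg}$ replaced by the analytic continuation $U$ of the island dynamics and $\psi^m_{\rm reg}$ by the state (28). The reference system need not be integrable.

Second, for an absorbing border the rate is *twice* the probability of the unperturbed state in the absorber. The absorbed part and the wave diffracted from the edge contribute equally. In this regime the estimate by that probability alone, used in Refs. [8,9], is too small by a factor of two. The role of diffraction at sharp borders was emphasized in Ref. [24].

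Third, the theorem relates classical and quantum errors. An error $\delta s$ in the action changes the predicted rate by the factor $e^{-2\delta s/\hbar}$. The Taylor series of $s$ converges geometrically, whether or not the Birkhoff series converges. So $O(\ln(1/\hbar))$ terms of Eq. (7) suffice for a vanishing relative error.

## 4 Applications

We first verify (E) for $a=b$. Fix $\omega\in\Omega$ and a KAM disc $\mathcal O$ much larger than $b_0$. An orbit starting at $(\pm b,p)\notin\mathcal O$ is absorbed in one step. Within $\mathcal O$, each equation $q\circ F^t=\pm q$ defines a null set, because the two sides are analytic with different linear parts.

The set

$$Z=\{x\in\mathcal O:\ |q(F^tx)|<|q(x)|\text{ for all }t\ge1\}$$

is null as well. Otherwise, by Poincaré's theorem, some recurrent $x\in Z$ would return to $Z$. After that return $|q|$ stays bounded away from $|q(x)|$, which contradicts recurrence. By Fubini's theorem, (E) holds for almost every pair $(\omega,b)$.

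The same argument covers kinks with $\sin\omega\,|W'+\Delta'|>4a$ on $b\le|q|\le a$. By Eq. (4), an orbit that lands in this zone is absorbed in the next step.

For the harmonic island the twist vanishes, so the theorem does not apply as stated, but Eq. (10) can be compared with Ref. [4]. One has $Q=\tau$ and $s=q^2/2$. With the island area $\pi b^2$, this reproduces the exponent and the kink integral found there. At fixed $m$ the prefactors differ by

$$\frac{\sqrt{2\pi}}{m!}\Big(\frac{m+1/2}{e}\Big)^{m+1/2},$$

the familiar correction to the WKB normalization. For the ground state it is $\sqrt{\pi/e}$.

For nonlinear islands we return to the variable $x$. Write $V'(x)=(2-2\cos\omega)x-f_2x^2-f_3x^3-\dots$ and $d_j=2\cos j\omega-2\cos\omega$. In this variable Eq. (7) gives $Q_2=f_2/d_2$ and $Q_3=(f_3+2f_2Q_2)/d_3$, and Eq. (8) becomes

$$\frac{s}{\sin\omega}=\frac{x^2}2+\frac{2\cos\omega-1}{3}\,Q_2x^3+\frac{Q_3\cos2\omega-(2\cos\omega-1)Q_2^2}{2}\,x^4+\dots\tag{33}$$

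The third-order Lindstedt equation shows that the twist is proportional to $3f_3+2f_2^2(1/d_2+2/d_0)$.

The Hénon map has $f_2\ne0$ and no higher terms. It describes the interior of the deformed island of Ref. [4] before smoothing. Its twist vanishes only at $\cos\omega=-1/4$. After rescaling, the border $x_b$ enters the classical problem only through $f_2x_b$. The theorem therefore covers islands of any size with sufficiently weak nonlinearity, and

$$s=\sin\omega\Big[\frac{x^2}2-\frac{(2\cos\omega-1)\,f_2\,x^3}{6(2\cos\omega+1)(1-\cos\omega)}+\dots\Big].\tag{34}$$

The cubic term, when it is non-zero, makes one side of the island dominate exponentially.

For the standard map, $V'(x)=(\kappa/2\pi)\sin2\pi x$ about the stable fixed point, and $\kappa=2-2\cos\omega$. The twist does not vanish for $0<\kappa<4$, and

$$s=\sin\omega\Big[\frac{x^2}2-\frac{\pi^2\cos2\omega}{12\cos\omega\,(1+\cos\omega)}\,x^4+\dots\Big].\tag{35}$$

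For almost every $\kappa$ and almost every sufficiently small absorber position $x_b$, it follows that $\hbar\ln\gamma_m\to-2s(x_b)$ along $2\pi\hbar=1/N$. As $\omega\to0$, the displayed terms of Eqs. (34) and (35) reduce to those of the barrier integral $\int\sqrt{2V}\,dx$. Their poles lie at the resonances of order three and four.

## 5 Summary

For weakly nonlinear analytic islands with a sharp border, the tunneling rates of low-lying states are given asymptotically by Eq. (10). The formula uses only the Siegel curve and the slopes of the kinks. It requires neither an integrable approximation nor a statistical model of the chaotic states. Apart from rare parameters, direct tunneling dominates resonance-assisted tunneling in this regime for arbitrarily small $\hbar$.

The threshold $b_0$ is not optimized, and phase space is the plane rather than a torus. The theorem does not reach the natural, hierarchical border of a strongly nonlinear island. There the comparison (26) can fail, and numerical studies find that resonances dominate [6,8,9]. Locating this crossover, and treating states with $m$ of order $1/\hbar$, remain open.
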